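\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{The average degree that forces nested cycles\\ with no geometric crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the smallest average degree that forces $k$ edge-disjoint cycles, each of which passes through the vertices of the next in their cyclic order. Answering a 1975 question of Erd\H{o}s, Gil Fern\'andez, Kim, Kim and Liu showed that $f(2)$ is finite, and Ai, Gutin and Hao recently did the same for every $k$. We prove the asymptotically optimal bound $f(k)=(4+o(1))3^{k-1}$.
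\end{abstract}

\section{Introduction}

Many questions in extremal graph theory ask whether a constant average degree forces several cycles in a prescribed position relative to each other. Nested cycles are a classical example. Bollob\'as~\cite{Bol} confirmed a conjecture of Erd\H{o}s~\cite{Erd} by finding two edge-disjoint cycles, one containing all vertices of the other, in every graph of large enough average degree. Chen, Erd\H{o}s and Staton~\cite{CES} extended this to any fixed number of cycles.

Erd\H{o}s also posed a geometric version. Cycles $C_1,\dots,C_k$ are \emph{nested without crossings} if they are pairwise edge-disjoint and each $C_i$ passes through all vertices of $C_{i+1}$ in the cyclic order of $C_{i+1}$. We call such a family a \emph{$k$-nest}, with \emph{outer cycle} $C_1$ and \emph{length} $|C_1|$. Let $f(k)$ be the infimum of all $x$ such that every graph of average degree at least $x$ contains a $k$-nest.

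Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL} proved that $f(2)$ is finite and asked about larger $k$; see also~\cite[Conjecture 7.1]{Mon}. For fixed $k$ and $n$-vertex graphs, Xu, Zeng and Zhang~\cite{XZZ} showed that an average degree polylogarithmic in $n$ suffices, and Dragani\'c~\cite{Dra} obtained the bound $2^{O_k(\log^*n)}$. Ai, Gutin and Hao~\cite{AGH} proved that $f(k)$ is finite for every $k$, without optimising the dependence on $k$.

This dependence must be exponential. In a bipartite graph, each edge of $C_{i+1}$ cuts off a segment of $C_i$ of length at least three, so a $k$-nest has length at least $4\cdot3^{k-1}$. Hence $K_{t,n-t}$ with $t=2\cdot3^{k-1}-1$ contains no $k$-nest, and letting $n$ grow gives
\begin{equation}\label{eq-lower}
f(k)\ge 4\cdot3^{k-1}-2.
\end{equation}
We show that these graphs are asymptotically extremal.

\begin{theorem}\label{thm-main}
For every $\eps>0$ and all sufficiently large $k$, every graph with average degree at least $(4+\eps)3^{k-1}$ has $k$ nested cycles without crossings. Consequently, $f(k)=(4+o(1))3^{k-1}$.
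\end{theorem}

The proof does not use the finiteness of $f(k)$. If almost all paths of length two lie in many $4$-cycles, we build the whole nest from random $4$-cycles, and this is where the constant comes from. Otherwise we find all but a bounded number of the cycles first, and attach to the outer one a structure that we call an \emph{anchor} (Definition~\ref{def-anchor}). An anchor lets us add any fixed number of cycles at a negligible cost in average degree.

Several ingredients come from earlier work. As in~\cite{GKKL}, we work in the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS} and build the nest from the inside out. The use of local sparsity to grow private trees at the vertices of a cycle is from~\cite{AGH,Dra}. Forming a cycle from two random walks with common ends is familiar from cycle-counting arguments such as~\cite{Jan}. Our paths of small energy are a finite version of the link between isoperimetry and transience~\cite{Tho}.

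We do not determine $f(k)$ exactly, and we know of no construction that beats~\eqref{eq-lower}.

\begin{question}
Is $f(k)=4\cdot3^{k-1}-2$ for all large $k$?
\end{question}

\noindent\textbf{Organisation}. Section~\ref{sec-prelim} collects our tools. In Section~\ref{sec-main} we state four lemmas and deduce Theorem~\ref{thm-main} from them. The two lemmas that build nests at random are proved in Section~\ref{sec-random}, and the two about anchors in Section~\ref{sec-anchor}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $k$ is large compared with all constants, and
\[d=3^k,\qquad \rho_0=2\cdot 3^{k-1}.\]
Asymptotic notation refers to $k\to\infty$. It may depend on the constants, but not on the graph. Logarithms are natural, and we omit rounding where it does not matter.

\subsection{Notation}

The \emph{density} of $G$ is $\rho(G)=e(G)/|G|$. An \emph{arc} is an edge with a direction. A graph of density at least $\rho\ge10$ has a subgraph of minimum degree at least $\rho$, and hence a cycle of length at most $2\log|G|$.

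Let $J$ be a multigraph with $V(J)\subseteq V(G)$, whose edges need not belong to $G$. To \emph{wrap} $J$ is to replace each edge by a path in $G$ of length at least two with the same ends, so that the interiors of these \emph{detours} are pairwise disjoint and avoid $V(J)$. The result can be wrapped again. Wrapping the outer cycle of a $j$-nest gives a $(j+1)$-nest, since every new edge has an end outside the old cycle.

We use Hall's theorem in the following form. Suppose that each vertex $x$ of some set distributes weight at least $a_x\in\mathbb N$ among its neighbours, and no vertex receives more than $1$. Then each $x$ has $a_x$ \emph{private} neighbours among those to which it sends weight, meaning that these sets are pairwise disjoint.

\subsection{Reservoirs}

Fix a set of arcs of $G$. For $Y\subseteq B\subseteq V(G)$, let $a(Y,v)$ be the number of arcs from $Y$ to $v$, and put
\[\partial^t_B(Y)=\sum_{v\in B\setminus Y}\min\{1,a(Y,v)/t\}.\]
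This is at most the number of neighbours of $Y$ in $B\setminus Y$. It does not decrease when arcs are added or $t$ is decreased.

\begin{defin}
A set $B$ is a \emph{$(\delta,s,t)$-reservoir} if $\partial_B^t(Y)\ge\delta|Y|$ for all $Y\subseteq B$ with $|Y|\le s$.
\end{defin}

\begin{lemma}\label{lem-res}
Let $0<\delta\le1$.
\begin{enumerate}
\item[(i)] Suppose that every vertex of $B$ has at least $r\ge t$ out-neighbours in $B$, and every set $Y$ of at most $2s$ vertices spans at most $(1-\delta)r|Y|$ arcs. Then $B$ is a $(\delta,s,t)$-reservoir.
\item[(ii)] Let $B$ be a $(\delta,s,t)$-reservoir and $W\subseteq B$ with $|W|\le\delta s/4$. Then $W$ has a \emph{closure}: a set $Z$ with $W\subseteq Z\subseteq B$ and $|Z|\le3|W|/\delta$ such that $B\setminus Z$ is a $(\delta/2,s/2,t)$-reservoir.
\item[(iii)] Suppose that $B_1\subseteq B$ is a $(\delta,s,t)$-reservoir, and $\partial^t_B(Y)\ge\delta|Y|$ for all $Y\subseteq B\setminus B_1$ with $|Y|\le s$. Then $B$ is a $(\delta^2/3,s,t)$-reservoir.
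\item[(iv)] With $B$ and $Z$ as in (ii), there is a set $\cF$ of arcs from $Z$ to $B$, called a \emph{flow on $Z$}, with $d_\cF^-(v)\le t$ for all $v$ and $d_\cF^+(v)=d_\cF^-(v)+\delta t$ for all $v\in Z$. Moreover, if $S\subseteq Z$ and each vertex of $Z$ has at most $\delta t/2$ out-neighbours in $S$ along $\cF$, then $B\setminus S$ is a $(\delta^2/12,s/2,t)$-reservoir.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the superscript $t$.

(i) Let $Y'$ be the set of $v\in B\setminus Y$ with $a(Y,v)\ge t$. We may assume $|Y'|<|Y|$. If $e$ arcs go from $Y$ to $B\setminus(Y\cup Y')$, then $r|Y|\le(1-\delta)r(|Y|+|Y'|)+e$. Hence $\delta|Y|\le|Y'|+e/r\le\partial_B(Y)$.

(ii) Let $R\subseteq B\setminus W$ be a largest set with $|R|\le s$ and $\partial_{B\setminus W}(R)\le\delta|R|/2$. As $\partial_{B\setminus W}(R)\ge\delta|R|-|W|$, we have $|R|\le2|W|/\delta\le s/2$. Put $Z=W\cup R$. For $Y\subseteq B\setminus Z$ we have $\partial_{B\setminus W}(R\cup Y)\le\partial_{B\setminus W}(R)+\partial_{B\setminus Z}(Y)$, so the maximality of $R$ gives the result.

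(iii) Put $Y_1=Y\cap B_1$ and $Y_2=Y\setminus B_1$. Then $\partial_B(Y)\ge\delta|Y_1|$ and $\partial_B(Y)\ge\delta|Y_2|-|Y_1|$, so $\delta|Y|\le(2+1/\delta)\partial_B(Y)$.

(iv) Split each $v\in B$ into $v^-$ and $v^+$, joined by an arc $v^-v^+$ of capacity $t$. Each arc $uv$ with $u\in Z$ becomes an arc $u^+v^-$ of capacity $1$. Give $v^+$ a supply of $\delta t$ if $v\in Z$, and make it a sink otherwise. A cut whose source side contains $v^+$ exactly for $v\in Y\subseteq Z$ has capacity at least $\delta t|Z\setminus Y|+t\,\partial_B(Y)\ge\delta t|Z|$. So an integral maximum flow gives $\cF$.

At least $\delta t|Y|$ arcs of $\cF$ leave any $Y\subseteq Z\setminus S$, and at most $\delta t|Y|/2$ of them end in $S$. As in-degrees are at most $t$, we get $\partial_{B\setminus S}(Y)\ge\delta|Y|/2$. Now apply (iii) with $B_1=B\setminus Z$.
\end{proof}

\subsection{Sublinear expanders}

We need the following version of the Koml\'os--Szemer\'edi theorem. The proof follows the minimal-subgraph argument in~\cite{AGH}.

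\begin{lemma}\label{lem-exp}
Let $0<\eps\le1/2$ and $\alpha(y)=\eps/(16\log^2(3y))$. Every graph of density at least $\rho$ has a subgraph $H$, called an \emph{$\eps$-expander}, with the following properties.
\begin{enumerate}
\item[(i)] Some edges of $H$ can be oriented so that every out-degree is $\lfloor(1-\eps)\rho\rfloor$.
\item[(ii)] If every edge is taken as an arc in both directions, then $\partial^t_{V(H)}(Y)\ge\alpha(|Y|)|Y|$ whenever $t\le\rho$ and $1\le|Y|\le|H|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(x)=1-\eps/\log(3x)$, and let $H$ be a smallest induced subgraph with $\rho(H)\ge\rho\,\psi(|H|)$. By minimality, every set $Y$ meets at least $\rho\,\psi(|H|)|Y|$ edges, so (i) follows from Hall's theorem.

For (ii), put $y=|Y|$ and let $Y'$ be the set of vertices outside $Y$ with at least $t$ neighbours in $Y$. We may assume $|Y'|<\alpha(y)y$. Then $Y\cup Y'$ spans at most $\rho y(\psi(1.5y)+\alpha(y))$ edges. Since $\psi(2y)-\psi(1.5y)\ge2\alpha(y)$, at least $\rho\,\alpha(y)y$ edges join $Y$ to vertices outside $Y\cup Y'$.
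\end{proof}

\subsection{Matchings, trees and regular subgraphs}

Besides the Chernoff--Hoeffding bounds and the Lov\'asz local lemma, we quote four results. The second is the special case of the main bipartite theorem of~\cite{DP} with no forbidden submatchings. The third is a form of the Friedman--Pippenger theorem, obtained by repeated use of the leaf-extension lemma in~\cite[Section 3.1]{AGH}.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm-hax}
Let $\mathcal H_1,\dots,\mathcal H_q$ be families of sets of size at most $p$. Suppose that for every non-empty $I\subseteq[q]$ and every set $W$ with $|W|\le2p|I|$, some member of $\bigcup_{i\in I}\mathcal H_i$ avoids $W$. Then there are pairwise disjoint sets $e_i\in\mathcal H_i$, $i\in[q]$.
\end{theorem}

\begin{theorem}[Delcourt and Postle~\cite{DP}]\label{thm-dp}
Fix $p$ and $\eps>0$, and let $D$ be large. Consider a multi-hypergraph with edges of size at most $p$, each containing exactly one vertex of a set $X$. Suppose that vertices in $X$ have degree at least $D$, all other vertices have degree at most $(1-\eps)D$, and all codegrees are at most $D^{1/2}$. Then some matching covers $X$.
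\end{theorem}

\begin{theorem}[Friedman and Pippenger~\cite{FP}]\label{thm-fp}
Let $R,B$ be disjoint vertex sets in a graph. Let $T$ be a rooted forest with root set $R$ and maximum degree at most $\Delta$, where $\Delta\ge3$. If $|B\cap\bigcup_{y\in Y}N(y)|\ge3\Delta|Y|$ for all $Y\subseteq R\cup B$ with $|Y|\le2|T|$, then $T$ can be embedded with its roots fixed and its other vertices in $B$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CJMM}}]\label{thm-reg}
There is a constant $C$ such that, for $r\le n/2$, every $n$-vertex graph of average degree at least $Cr\log(n/r)$ has an $r$-regular subgraph.
\end{theorem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Call a vertex $a$ \emph{$c$-spreading} in $G$ if, for every set $W$ of at most $d^{1.02}$ vertices, at least $cd$ neighbours of $a$ have at least $cd$ neighbours outside $W$. Our first lemma proves the theorem for graphs with few such vertices.

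\begin{lemma}\label{lem-quad}
For every $0<\eps\le1/2$ there is $c>0$ such that every graph $G$ of density at least $(1+\eps)\rho_0$ contains
\begin{itemize}\itemsep=0pt
\item either a $k$-nest of length at most $4\cdot3^{k-1}$,
\item or a subgraph of minimum degree at least $cd$ in which every edge has an end that is $c$-spreading in $G$.
\end{itemize}
\end{lemma}

A graph on at most $d^{1.02}$ vertices has no spreading vertex. Taking $\eps=1/2$ and $j$ in place of $k$, we obtain the following for all $j$ with $0.995k\le j\le k$:
\begin{equation}\label{eq-base}
\text{if $|G|\le d^{1.01}$ and $\rho(G)\ge3^j$, then $G$ has a $j$-nest of length at most $4\cdot3^{j-1}$.}
\end{equation}
The second lemma finds such a small subgraph, at a moderate loss in density.

\begin{lemma}\label{lem-short}
Let $2^{-k^{0.8}}d\le\rho\le d$. Every graph on at most $\exp(k^4)$ vertices with density at least $\rho$ contains either a $k$-nest of length at most $k^{6k}$, or a subgraph on at most $d^{1.01}$ vertices with density at least $2^{-k^{0.6}}\rho$.
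\end{lemma}

Such losses will be recovered with the following structure.

\begin{defin}\label{def-anchor}
An \emph{$(m,t)$-anchor} of a cycle $C$ is a rooted forest $U$ with root set $V(C)$ in which every vertex has $2m$ children or none. The childless vertices are called \emph{tips}. Each tip must have a \emph{star}, that is, a set of $t$ private neighbours outside $U$.
\end{defin}

\begin{lemma}\label{lem-wrap}
Fix $m\in\mathbb N$ and $0<\eps,\delta\le1/2$, and put $A=100m$. Every graph $G$ of density at least $\rho$, where $1.3^k\le\rho\le4^k$, has a subgraph $H$ with the following property. Some edges of $H$ are oriented so that all out-degrees equal $r$, where $(1-\eps)\rho\le r\le\rho$. Let $U$ be an $(m,k^A)$-anchor in $H$ of a cycle $C$, and let $r'\ge\delta r$. Suppose that every vertex of $H$ has at least $r'$ out-neighbours outside $U$, and every subgraph of $H$ on at most $s$ vertices has density at most $(1-\delta)r'$. Suppose also that either
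\begin{enumerate}\itemsep=0pt
\item[(a)] $|G|\le\exp(k^4)$ and $|U|\le s/k^A$; or
\item[(b)] $s\ge\exp(k^3)$ and $|U|\le(\log s)^{O(k)}$.
\end{enumerate}
Then $C$ can be wrapped $m$ times in $G$, ending with a cycle of length at most $|U|(\log|G|)^A$.
\end{lemma}

Anchors are easy to find if we may lose a constant factor in density. This gives our last lemma, which adds cycles at a cost of a factor $2$ each, rather than $3$.

\begin{lemma}\label{lem-round}
There is an absolute constant $A_0$ such that every graph $G$ of density at least $\rho$, where $1.3^k\le\rho\le4^k$, has a subgraph $G'$ of density at least $2^{-30}\rho$ with the following property. A cycle $C\subseteq G'$ can be wrapped $30$ times in $G$, ending with a cycle of length at most $|C|(\log|G|)^{A_0}$, provided that either
\begin{enumerate}\itemsep=0pt
\item[(a)] $|G|\le\exp(k^4)$, $|G'|\ge d^{1.01}$ and $|C|\le d^{1.005}$; or
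\item[(b)] $|G'|\ge\exp(k^3)$ and $|C|\le(\log|G'|)^{O(k)}$.
\end{enumerate}
\end{lemma}

In both lemmas, the constant implicit in $O(k)$ affects only how large $k$ must be. We first deduce a statement that already gives $f(k)=O(3^k)$.

\begin{lemma}\label{lem-reduce}
For every $c>0$ there is $c'>0$ such that every graph $G$ of density at least $cd$ contains a $k$-nest, or a subgraph on at most $d^{1.01}$ vertices with density at least $c'd$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-round} repeatedly to get $G=G_0\supseteq G_1\supseteq\cdots$ with $\rho(G_i)\ge2^{-30i}cd$.

\medskip\noindent\textsf{Case 1:} $|G|\le\exp(k^4)$. Here we show in addition that the nest has length at most $k^{6k}$, and that it always exists if $c\ge3^{30}$.

Stop at the first $i$ for which $|G_i|<d^{1.01}$ or $i=\lceil k^{2/3}\rceil$. If $l\le i$ and $|G_l|\ge d^{1.01}$, then any cycle of length at most $2d$ in $G_l$ can be wrapped $30l$ times in $G$, since its length stays below $2dk^{4A_0l}\le d^{1.005}$.

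Suppose that $|G_i|\ge d^{1.01}$, so $i=\lceil k^{2/3}\rceil$. By Lemma~\ref{lem-short}, we may assume that $G_i$ has a subgraph on at most $d^{1.01}$ vertices with density at least $2^{-30i-k^{0.6}}cd\ge3^{k-30i}$. This contains a $(k-30i)$-nest by~\eqref{eq-base}, and we wrap it $30i$ times.

Now suppose that $|G_i|<d^{1.01}$. If $c(3/2)^{30i}\ge3^{30}$, then~\eqref{eq-base} gives a $j$-nest in $G_i$ with $j=\min\{k,k-30(i-1)\}$, and we wrap it $k-j$ times. Otherwise $i$ is bounded in terms of $c$, and $G_i$ is the required subgraph.

\medskip\noindent\textsf{Case 2:} $G$ is arbitrary. Stop at the first $i$ for which $|G_i|<\exp(k^3)$ or $30i\ge k$. If $l\le i$ and $|G_l|\ge\exp(k^3)$, then any cycle of length at most $(\log|G_l|)^{7k}$ in $G_l$ can be wrapped $30l$ times in $G$. So we are done if $|G_i|\ge\exp(k^3)$, by starting from a shortest cycle of $G_i$.

Otherwise, let $j$ be the largest integer with $3^{j+30}\le2^{-30i}cd$. Then $j\ge k/4$, so $|G_i|\le\exp(j^4)$. Case 1, with $j$ in place of $k$, gives a $j$-nest in $G_i$ of length at most $k^{7k}$. If $i\ge1$, we can wrap it $30(i-1)$ times. This gives a $k$-nest unless $i$ is bounded in terms of $c$. For bounded $i$, apply Case 1 to $G_i$ with the constant $2^{-30i}c$.
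\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $0<\eps\le1/5$, and suppose that $\rho(G)\ge(1+5\eps)\rho_0$ but $G$ has no $k$-nest. By Lemma~\ref{lem-quad}, every subgraph on at most $d^{1.01}$ vertices has density less than $(1+\eps)\rho_0$.

If some subgraph on at most $\exp(k^3)$ vertices has density at least $(1+3\eps)\rho_0$, replace $G$ by it and put $s=d^{1.01}$ and $\theta=(1+\eps)\rho_0$. Otherwise put $s=\exp(k^3)$ and $\theta=(1+3\eps)\rho_0$. In both cases $\rho(G)\ge\theta+2\eps\rho_0$, and every subgraph on at most $s$ vertices has density at most $\theta$.

Take $c=c(\eps)$ from Lemma~\ref{lem-quad} and $c'=c'(c)$ from Lemma~\ref{lem-reduce}. Choose $m$ with $30m^23^{-m}<\min\{c,c',\eps/2\}$. Lemma~\ref{lem-wrap}, with $\rho=\theta+2\eps\rho_0$, $\delta=\eps/4$ and $\eps/2$ in place of $\eps$, gives a subgraph $H$ with $r\ge\theta+\eps\rho_0$.

By Lemma~\ref{lem-quad}, $H$ has a subgraph $F$ in which every vertex is $c$-spreading in $H$ or has at least $cd$ such neighbours, and $\rho(F)\ge cd/2$. Apply Lemma~\ref{lem-reduce} to $F$; we may assume that $c'$ was chosen to work for $c/2$ as well. By~\eqref{eq-base}, $F$ then contains a $(k-m)$-nest whose outer cycle $C$ has length at most $4\cdot3^{k-m-1}$.

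We build an anchor $U$ of $C$ greedily. Each non-spreading vertex of $C$ receives $2m$ spreading children. These children, and the spreading vertices of $C$, then receive $2m$ children each, and these are the tips. Thus $|U|\le7m^2|C|<\min\{cd/3,\eps\rho_0/2\}$.

Each tip is given a star of size $2k^A$ when it is chosen. The set $W$ of all vertices chosen so far, stars included, has size at most $3k^A|U|\le d^{1.02}$. So there are at least $cd$ candidates for the next vertex of $U$, and for a tip we may require $cd$ neighbours outside $W$. If the vertex we choose lies in an earlier star, we remove it from that star. We avoid $U$ and all stars that have already lost $k^A$ vertices, which excludes at most $3|U|<cd$ candidates. Hence every star keeps at least $k^A$ vertices.

Every vertex of $H$ has at least $r'=r-\eps\rho_0/2$ out-neighbours outside $U$, and $\theta\le(1-\delta)r'$. Condition (a) of Lemma~\ref{lem-wrap} holds if $s=d^{1.01}$, and (b) holds otherwise. So $C$ can be wrapped $m$ times, a contradiction.
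\end{proof}

\section{Detours at random}\label{sec-random}

In this section we prove Lemmas~\ref{lem-quad} and~\ref{lem-short}. In both proofs we give each arc a random detour, and bound the expected number of visits to any one vertex when detours are taken recursively. We first show that such a bound is enough to make the detours disjoint.

\subsection{From expectations to embeddings}

A \emph{scheme} of height $h$ and width $L$ consists of sets of arcs $E_1,\dots,E_h$ and a random detour $P$ for each \emph{level} $i\in[h]$ and each $e\in E_i$. The detour has length between $2$ and $L$, and its edges are oriented, as members of $E_{i+1}$ if $i<h$. Write $P^\circ$ for its interior.

Given $\beta>0$ and $g\le h$, put $\lambda^g_{i,e}(v)=0$ for $i>g$. For $i\le g$, put
\[\lambda^g_{i,e}(v)=\max_{\bP(\mathcal E)\ge1-\beta}\ \bE\Big[\mathbf 1_{v\in P^\circ}+\sum_{f\in P}\lambda^g_{i+1,f}(v)\ \Big|\ \mathcal E\Big].\]
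Thus $\lambda^g_{i,e}(v)$ is the largest expected number of visits to $v$ up to level $g$, starting from $e$, when each choice may be conditioned on an event of probability at least $1-\beta$.

\begin{lemma}\label{lem-embed}
Let $\eta=2^{-\sqrt k}$, $1/k\le\beta\le1/2$, $g\le h\le k$ and $L\le k^4$. Consider a scheme involving at most $\exp(k^4)$ vertices, and a cycle $C$ whose edges are oriented as members of $E_1$. Suppose that, for all $i,e,v$:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\lambda^h_{i,e}(v)\le\eta$;
\item[(b)] the interior of the random detour of $e$ at level $i$ meets $C$ with probability at most $\beta/2$;
\item[(c)] $\sum_{e\in C}\lambda^g_{1,e}(v)\le\beta/(4L)$.
\end{enumerate}
Then $C$ can be wrapped $g$ times by detours from the scheme so that the last cycle $C'$ satisfies, for all $v$,
\[\sum_{e\in C'}\lambda^h_{g+1,e}(v)\le(1+o(1))\sum_{e\in C}\lambda^h_{1,e}(v)+o(1).\]
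\end{lemma}

\begin{proof}
Process the arcs one at a time, level by level. Draw each detour conditioned on its interior avoiding all vertices used so far, and stop if this event has probability less than $1-\beta$. An arc is \emph{pending} if it has been created but not processed. We follow two kinds of quantities.
\begin{itemize}
\item For each level $i_0$ and $e_0\in E_{i_0}$, let $\phi(v)$ be the probability that $v$ is interior to the corresponding random detour. Give each used vertex $v\notin C$ the value $\phi(v)$, and each pending arc $e$ at level $i$ the value $\sum_v\phi(v)\lambda^g_{i,e}(v)$.
\item For each vertex $v$, give each pending arc $e$ at level $i$ the value $\lambda^h_{i,e}(v)$.
\end{itemize}
For any one of these, let $X$ be the total value and $X_0$ its initial value. A step replaces a term $x$ by a random sum $\xi$ with $0\le\xi\le2L^2\eta$ and $\bE\xi\le x$.

Define $X'$ in the same way, but multiply the values of arcs at level $i$ by $(1+k^{-2})^{h+1-i}\le1+2/k$. Since $e^y\le1+(1+k^{-2})y$ for $0\le y\le k^{-2}$, the process $\exp(k^8X')$ is a supermartingale. Hence $X$ ever exceeds $(1+2/k)X_0+k^{-3}$ with probability at most $\exp(-k^5)$.

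There are at most $\exp(3k^4)$ quantities, so with positive probability none of them does so. For the first kind, $X_0\le\beta/4$ by (c). Together with (b), this shows that the process never stops early. The second kind gives the stated inequality.
\end{proof}

\subsection{Detours of length three}

\begin{proof}[Proof of Lemma~\ref{lem-quad}]
Put $n=|G|$, $\gamma=\eps/400$, $c=\gamma/10$ and $r=(1+\eps/2)\rho_0$. We may assume that fewer than $cdn$ edges have a $c$-spreading end, as otherwise the second alternative holds.

If some subgraph has each of its edges in at least $3\cdot2^{k-1}$ triangles, we can start from a triangle and greedily wrap it $k-1$ times with detours of length two. So we may also assume that there is no such subgraph. Then $G$ has at most $3\cdot2^{k-1}e(G)$ triangles.

In a given graph, call a pair of vertices \emph{rich} if it has at least $d^{0.7}$ common neighbours.

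\begin{claim}
$G$ has a non-empty subgraph with all degrees in $[r,2d^{1.02}]$ and every edge in at most $d^{0.9}$ triangles, such that for every arc $ab$, all but at most $\gamma\deg(b)$ neighbours of $b$ form a rich pair with $a$.
\end{claim}

\begin{poc}
Delete the $o(e(G))$ edges that lie in more than $d^{0.9}$ triangles. A vertex with at least $cd$ neighbours of degree above $2d^{1.02}$ is spreading, so at most $2cdn$ edges meet such high-degree vertices. Delete these too. Now repeatedly delete a vertex of degree less than $r$, or an arc $ab$ that violates the last condition in the current graph.

Suppose that $2cd$ arcs $ab$ with the same tail $a$ are deleted by the last rule. Each has at least $\gamma r\ge2cd$ witnesses $z\in N(b)$. A vertex $z$ is a witness for fewer than $d^{0.7}$ of these arcs, because their heads were all common neighbours of $a$ and $z$ when the first of them was deleted. So a set $W$ of size at most $d^{1.02}$ contains at most $d^{1.72}$ witnesses, counted with multiplicity. It follows that $a$ is spreading.

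Hence the last rule deletes at most $3cdn$ edges. In total we delete at most $rn+5cdn+o(e(G))<e(G)$ edges.
\end{poc}

We work in this subgraph from now on. For a rich pair $a,z$, put
\[\omega(a,z)=\sum_{x\in N(a)\cap N(z)}\frac1{\deg x}\ \ge\ \tfrac12d^{-0.32}.\]
Everything below happens in a ball of radius $3k$, which has $\exp(O(k^2))$ vertices. Place each vertex independently in $V_0$ with probability $p_0=\gamma$, and otherwise in $V_1$, with $p_1=1-\gamma$. By Chernoff's bound, we can fix a partition such that, throughout the ball, $V_i$ receives a $(1+o(1))p_i$ share of each neighbourhood, of each sum $\omega(a,z)$, and of each set $\{z\in N(b):a,z\text{ is rich}\}$ with $ab$ an arc.

The random detour of $ab$ \emph{in $V_i$} is defined as follows. Choose $z\in N(b)\cap V_i\setminus\{a\}$ uniformly among the vertices forming a rich pair with $a$. Then choose $b'\in N(a)\cap N(z)\cap V_i\setminus\{b\}$ with probability proportional to $1/\deg b'$. The detour consists of the arcs $ab'$, $b'z$ and $bz$, and we call $bz$ \emph{fresh}. Put $\beta=\gamma$ and $p=p_i$. Even after conditioning on an event of probability at least $1-\beta$,
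\begin{equation}\label{eq-cell}
\bP(z)\le\frac{1+3\gamma}{p\deg b}\qquad\text{and}\qquad\bP(z,b')\le\frac{1+3\gamma}{p\deg b}\cdot\frac1{p\,\omega(a,z)\deg b'}.
\end{equation}
In particular, each of $z$ and $b'$ equals a given vertex with probability $O(d^{-0.68})$. Without the conditioning, this also holds for $b'$ given $z$.

Call a random arc \emph{$\kappa$-flat} if, for some $l\in\{0,1\}$ and some probability vector $\pi$, its head lies in $V_l$ and it equals each $ab$ with probability at most $\kappa\pi(a)/(p_l\deg a)$. By~\eqref{eq-cell}, a fresh arc is always $(1+5\gamma)$-flat.

\begin{claim}
If $ab$ is $\kappa$-flat, then $ab'$ and $b'z$ are $(1+5\gamma)\kappa$-flat, and every vertex $v$ satisfies $\bP(b'=v)+\bP(z=v)\le(1+5\gamma)\kappa/(pr)$.
\end{claim}

\begin{poc}
Summing~\eqref{eq-cell} over $b\in N(a)\cap N(z)\cap V_l$ cancels $\omega(a,z)$ and gives
\[\bP(a,b',z)\le(1+4\gamma)\kappa\cdot\pi(a)\cdot\frac1{p\deg a}\cdot\frac1{p\deg b'}.\]
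Summing over $z$, or over $a$, proves the first assertion.

For the second, fix $a$ and sum the product of the last two factors over the pairs with $b'=v$ or $z=v$. If $v\notin N(a)$, only pairs with $z=v$ occur, and they contribute at most $(1+o(1))/(pr)$. If $v\in N(a)$, the pairs with $b'=v$ contribute at most $(1+o(1))/(pr)$. Those with $z=v$ then contribute $O(d^{0.9-2})$, since $av$ lies in few triangles.
\end{poc}

Start from any arc and take detours recursively. The $3^{l-1}$ detours of the $l$-th generation are indexed by sequences of $l-1$ choices among three arcs. Exactly $2^{l-1}$ of these sequences have no fresh choice. In $3^{l-2-u}2^u$ of them, the last fresh choice is followed by $u$ others, and then the arc reached is $(1+5\gamma)^{u+1}$-flat. Summing over $u$, if this generation is taken in $V_i$, then its expected number of visits to any vertex is at most
\begin{equation}\label{eq-load}
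3^{l-1}\cdot\frac{1+30\gamma}{p_ir}+2^{l-1}d^{-0.67}.
\end{equation}

Now take a $4$-cycle in $V_0$ near the centre of the ball, and wrap it greedily $k_0=\lfloor k/100\rfloor$ times in $V_0$. This gives a cycle $C$ of length $O(d^{0.01})$. Put $h=k-1-k_0$ and $g=h-j$, where $j$ is a large constant depending on $\gamma$. Consider the scheme of height $h$, starting at $C$, whose first $g$ levels are taken in $V_0$ and whose last $j$ levels are taken in $V_1$.

Fewer than $\rho_0$ detours are needed in all, and fewer than $3^{-j}\rho_0$ of them lie in the first $g$ levels. Moreover, $|C|2^hd^{-0.67}=o(1)$. So~\eqref{eq-load} gives $\lambda^h_{i,e}(v)\le d^{-0.005}$ and
\[\sum_{e\in C}\lambda^g_{1,e}(v)\le\frac{2\cdot3^{-j}}{\gamma}+o(1)\le\frac\gamma{12},\qquad\sum_{e\in C}\lambda^h_{1,e}(v)\le\frac{(1+30\gamma)\rho_0}{(1-\gamma)r}+o(1)\le1-\frac\eps4,\]
where the last bound is for $v\in V_1$. Lemma~\ref{lem-embed} wraps $C$ a further $g$ times in $V_0$, ending with a cycle $C'$.

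For $e\in C'$, generate the last $j$ levels above $e$ at random, conditioned on the event that all new vertices are distinct. This event has probability $1-o(1)$. Let $Q_e\subseteq V_1$ be the set of new vertices, which has bounded size. For distinct $u,v\in V_1$, we have
\[\sum_{e\in C'}\bP(v\in Q_e)\le1-\frac\eps5,\qquad\bP(v\in Q_e)\le d^{-0.67},\qquad\sum_{e\in C'}\bP(u,v\in Q_e)\le d^{-0.67}.\]
The last bound holds because, whichever of $u,v$ appears first, the other then has conditional probability $O(d^{-0.68})$.

Take $D=\lceil d^{1/2}\rceil$ independent copies of $\{e\}\cup Q_e$ for each $e\in C'$. By Chernoff's bound, with positive probability every $v\in V_1$ has degree at most $(1-\eps/6)D$ in the resulting hypergraph, and all codegrees are at most $d^{0.1}$. Theorem~\ref{thm-dp} gives pairwise disjoint sets $Q_e$, which complete the nest.
\end{proof}

\subsection{Longer detours}

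Lemma~\ref{lem-short} follows by iterating the next statement.

\begin{lemma}\label{lem-regular}
Let $G$ be an $r$-regular graph on $n$ vertices, where $2^{-k^{0.9}}d\le r\le d$ and $d^{1.01}\le n\le\exp(k^4)$. If every subgraph on at most $M=n^{0.995}$ vertices has density at most $2^{-\sqrt k}r$, then $G$ contains a $k$-nest of length at most $k^{6k}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-short}]
By Theorem~\ref{thm-reg}, pass to a regular subgraph, losing a factor at most $k^5$ in density. If it has more than $d^{1.01}$ vertices, then Lemma~\ref{lem-regular} gives either the nest, or a subgraph that is smaller by a power $0.995$ at a further loss of a factor $2^{\sqrt k}$. We repeat this $O(\log k)$ times, so the total loss is $2^{O(\sqrt k\log k)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-regular}]
Write $n=d^\sigma$, and put
\[j=\lceil(\sigma-1)/0.99\rceil\le k^3,\qquad\tau=(k^{10}n/r)^{1/j}=d^{(\sigma-1)/j+o(1)}\le d^{0.99+o(1)}.\]
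Let $T$ be the transition matrix of the simple random walk on $G$, and let $p_l$ be the largest entry of $T^l$. Then $p_l$ is non-increasing and $p_1=1/r$. Put $\theta=3\cdot2^{-\sqrt k/2}$.

\begin{claim}\label{cl-heat}
For $l\ge1$, we have $p_l\le2\theta^{l-1}+50/M$.
\end{claim}

\begin{poc}
If $|Y|\le M$, then $G[Y]$ has an orientation with out-degrees at most $2^{1-\sqrt k}r$. In-degrees are at most $r$, so the restriction of $T$ to $Y$ has operator norm at most $\theta$.

Given a probability vector $x$, let $Y$ contain the positions of the $\lfloor M/2\rfloor$ largest entries of $x$ and of $xT$. Outside $Y$, both vectors have $\ell^2$-norm at most $\sqrt{3/M}$. Hence $\|xT\|_2\le\theta\|x\|_2+4/\sqrt M$. So every row of $T^l$ has norm at most $\theta^l+5/\sqrt M$, and the claim follows by Cauchy--Schwarz.
\end{poc}

Our detours will come from a measure $\nu$ on walks of even length at most $2j$. Write $\nu(w)$ for the mass of the walks beginning with the walk $w$, and $\nu(w,z)$ for the mass of those among them that end at $z$. Write $\nu(a,z)$ for the mass of all walks from $a$ to $z$.

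\begin{claim}\label{cl-fan}
Let $F$ be a set of at least $nr/(10k)$ arcs. There is a measure $\nu$, on walks that begin with an arc of $F$ and use only edges underlying $F$, and a function $\chi$ on $F$ with $\chi(e)\ge\nu(e)$, such that:
\begin{enumerate}\itemsep=0pt
\item[(F1)] $\sum_e\nu(e)\ge nr/k^5$ and $\sum_e\chi(e)\le(1+k^{-3})\sum_e\nu(e)$;
\item[(F2)] $\nu(w)\le(k^2/r)^l$ for every walk $w$ of length $l+1$;
\item[(F3)] $\nu(ab,z)\le(k^2\tau/r)\,\nu(a,z)$ for every arc $ab$ and vertex $z$;
\item[(F4)] if $j\le2$, then the walks whose $l$-th arc is $e$ have mass at most $\chi(e)$ for odd $l$, and at most the value of $\chi$ on the reverse of $e$ for even $l$.
\end{enumerate}
\end{claim}

\begin{poc}
Take a bipartition $(X,Y)$ such that a quarter of the arcs of $F$ go from $X$ to $Y$. These arcs contain a graph $F'$ with minimum degree at least $r/(100k)$ and at least $nr/(100k)$ edges. Give mass $1$ to each arc of $F'$ from $X$ to $Y$, and continue it by the simple random walk on $F'$. This walk is stationary at even times.

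Declare walks of length $0$ to be \emph{thin}. A walk of length $2i$ from $X$ is \emph{nearly thin} if its last $2i-2$ steps form a thin walk. It is \emph{thin} if, in addition, the nearly thin walks of length $2i$ with the same ends have total mass at most $\tau^{-i}$.

By stationarity, the nearly thin walks of length $2i$ have the same mass as the thin walks of length $2i-2$, where the mass at length $0$ is $e(F')$. The thin walks of length $2j$ have mass at most $n^2\tau^{-j}=nr/k^{10}$. So for some $i\le j$, the walks of length $2i$ that are nearly thin but not thin have mass at least $nr/(200kj)$.

Let $\nu$ be the restriction of our measure to these walks, and let $\chi(e)=\nu(e)$. Then (F1) and (F2) are clear. Also, $\nu(ab,z)\le100k\tau^{1-i}/r$, while $\nu(a,z)$ is zero or exceeds $\tau^{-i}$. This gives (F3). If $i=1$, then $\nu$ is invariant under reversing walks, which gives (F4).

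It remains to treat $j=2$ when we cannot take $i=1$. Then the thin walks of length two, which we call \emph{blocks}, have mass at least $nr/(200k)$, and their measure is invariant under reversal. Repeatedly delete a vertex $a\in X$, with all blocks starting or ending there, if the mass $\pi(a)$ of the remaining blocks starting at $a$ is less than $r/(1000k)$. Mass at least $nr/(400k)$ remains.

Let $\chi(e)$ be the mass of the remaining blocks that begin with $e$. To the concatenation of two blocks meeting at $a'$, give the product of their masses divided by $\pi(a')$. This measure satisfies (F2) and (F4). Obtain $\nu$ by discarding all walks between pairs of ends that carry mass at most $\tau^{-2}$. We lose mass at most $nr/k^{10}$, so (F1) holds. Finally, $\nu(ab,z)\le1000k\tau^{-1}/r$, which gives (F3).
\end{poc}

Let $E$ be any set of edges, and fix a pair $(\nu,\chi)$ for each sufficiently large set $F$ of arcs on $E$. Among non-negative combinations of these pairs with $\chi\le1$ everywhere, choose one with the largest sum of coefficients, and call it $(\nu,\chi)$ again.

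By maximality, fewer than $nr/(10k)$ arcs on $E$ have $\chi(e)<1$. By (F1), the coefficients sum to at most $k^5$, and at most $nr/k^2$ arcs have $\chi(e)-\nu(e)>1/k$. Call $e$ \emph{good} if $\nu(e)\ge1-1/k$. Then all but $nr/(5k)$ edges of $E$ are good in both directions. Moreover, (F3) and (F4) still hold, and
\begin{equation}\label{eq-prefix}
\nu(w)\le(k^7/r)^l\quad\text{for every walk $w$ of length $l+1\ge1$.}
\end{equation}

Start with $E=E(G)$, replace $E$ by the set of edges that are good in both directions, and do this $k-1$ times in all. The final set has at least $nr/4$ edges, so it contains a cycle $C$ of length at most $2\log n$. Read in reverse order, these sets and their measures will be the levels of our scheme.

For a good arc $ab$, draw $P$ from $\nu$ conditioned on beginning with $ab$. Then draw $P'$ from $\nu$ conditioned on having the same ends as $P$. The \emph{children} of $ab$ are the arcs of $P$ after the first, which we call \emph{fresh}, and all arcs of $P'$. The $(l+1)$-th arc of either walk has \emph{advance} $l$. Thus there are at most $4j-1$ positions for a child, and at most $2j$ of them are not fresh. We repeat this recursively through the levels.

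\begin{claim}\label{cl-visits}
Starting from any arc at any level, the expected number of descendants with a given head $v$ is at most $d^{-0.003}$.
\end{claim}

\begin{poc}
Consider one step from a random arc to its child in a fixed position of advance $l$. Up to a factor $1+2/k$, which comes from dividing by $\nu(ab)$, the following bounds hold.
\begin{itemize}
\item Suppose that the parent equals each $ab$ with probability at most $x(a)/r$. Then the child equals each $a'b'$ with probability at most $k^{7l}(xT^l)(a')/r$. This follows from~\eqref{eq-prefix}, since $P$ and $P'$ both have distribution $\nu$ after summing over $b$ with weights $\nu(ab)$.
\item Suppose that the parent is a fixed arc $ab$. Then a fresh child equals $a'b'$ with probability at most $k^{7l}T^{l-1}(b,a')/r$. By (F3), $P'$ begins with $w$ with probability at most $(k^2\tau/r)\nu(w)$. So any other child equals $a'b'$ with probability at most $k^2\tau k^{7l}T^l(a,a')/r$.
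\item If $j\le2$, then the largest probability of a single arc does not increase, by (F4).
\end{itemize}
A \emph{descent} is a non-empty sequence of positions, and its advance is the sum of their advances. By the first two bounds, a descent of advance $\ell$ from a fixed arc ends with head $v$ with probability at most
\begin{equation}\label{eq-descent}
8k^2\tau k^{7\ell}p_{\max\{\ell,1\}}.
\end{equation}
If its first position is fresh, then it ends at any given arc with probability at most $8k^{7\ell}p_{\ell-1}/r$.

Put $\ell_0=\lceil10\log n/\sqrt k\rceil$. Then $p_{\ell_0-1}\le52/M$ by Claim~\ref{cl-heat}, and $k^{O(\ell_0+j)}=n^{o(1)}$.

There are at most $k(2k)^\ell$ descents of advance $\ell$. Those with $\ell\le10\sqrt k$ contribute at most $d^{o(1)}\tau/r\le d^{-0.009}$ in total. By Claim~\ref{cl-heat}, those with $10\sqrt k<\ell<\ell_0$ contribute at most $d^{-1}+n^{o(1)}\tau/M$.

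For a descent of advance at least $\ell_0$, apply~\eqref{eq-descent} to its shortest final segment of advance at least $\ell_0$. This bounds its contribution by $n^{o(1)}\tau/M$. If $j\ge3$, then $\sigma>1+0.99(j-1)$, and so
\[\log_3(4j-1)+(\sigma-1)/j\le0.99\sigma.\]
In this case the at most $k(4j-1)^k$ descents contribute at most $n^{0.99+o(1)}/M$.

Now let $j\le2$. Suppose that a descent has a segment of advance at least $\ell_0$ that begins with a fresh position. After a shortest such segment, every arc has probability at most $n^{o(1)}/(Mr)$. By the third bound above, this remains true until the end, so the descent contributes at most $n^{o(1)}/M$. There are at most $k(2j)^kn^{o(1)}$ other descents. Since
\[\log_3(4j-1)\le0.991\sigma\qquad\text{and}\qquad\log_3(2j)+(\sigma-1)/j\le0.99\sigma\]
for $j\le2$, the total is at most $n^{0.991+o(1)}/M$. As $M=n^{0.995}$, the claim follows.
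\end{poc}

Condition each choice on the event that no child of $ab$ has head $a$ or $b$. By Claim~\ref{cl-visits}, this has probability at least $1-2d^{-0.003}$. The children then contain an $a$--$b$ path other than $ab$, and we take one as the detour. This defines a scheme of height $k-1$ and width $4j$.

With $\beta=1/k$, all the conditioning changes expectations by only a bounded factor, so $\lambda^{k-1}_{i,e}(v)=O(d^{-0.003})$. As $|C|\le2k^4$, Lemma~\ref{lem-embed} applies with $g=h=k-1$. It gives a $k$-nest of length at most $|C|(4j)^{k-1}\le k^{6k}$.
\end{proof}

\section{Anchors aweigh!}\label{sec-anchor}

We first deduce Lemma~\ref{lem-round} from Lemma~\ref{lem-wrap}, and then prove the latter.

\subsection{Finding an anchor}

\begin{proof}[Proof of Lemma~\ref{lem-round}]
Take $H$, $r$ and $A$ from Lemma~\ref{lem-wrap}, with $m=30$, $\eps=1/2$ and $\delta=1/30$. Put $K=3\cdot10^5$. Let $X$ be a smallest vertex set spanning a subgraph of $H$ of density at least $r/K$, and put $s=|X|-1$. The next claim will let us apply the local lemma in spite of vertices of large in-degree.

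\begin{claim}\label{cl-indeg}
Suppose that every vertex of $H$ has at least $r_1\ge r/7$ out-neighbours in a set $B$, and let $|Y|\le s/10$. Then there is $Z\supseteq Y$ with the following properties. Every vertex outside $Z$ has at least $r_1/2$ out-neighbours in $B\setminus Z$. Every $z\in Z$ has a set $N^*(z)$ of $\lfloor r_1/2\rfloor$ out-neighbours in $B$, and no vertex lies in more than $r$ of these sets.
\end{claim}

\begin{poc}
Starting with $Z=Y$, repeatedly add a vertex with more than $r_1/2$ out-neighbours in $Z$. We never reach $|Z|=2|Y|$, as then $Z$ would have density at least $r_1/4>r/K$.

By the max-flow min-cut theorem, it now suffices to show that $\sum_{v\in B}\min\{r,a(Y',v)\}\ge r_1|Y'|/2$ for all $Y'\subseteq Z$. This is clear if at least $|Y'|$ vertices have $a(Y',v)\ge r$. Otherwise these vertices receive at most $2r|Y'|/K\le r_1|Y'|/2$ of the arcs from $Y'$.
\end{poc}

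By averaging, some $X'\subseteq X$ of size $\lfloor s/10\rfloor$ has density at least $r/(11K)$. Apply the claim with $Y=X'$, $B=V(H)$ and $r_1=r$. By the local lemma, we can $3$-colour the vertices so that every $N^*(z)$ contains at least $r/7$ vertices of each colour. Remove from $X'$ a colour class that leaves at least a third of its edges, and let $G'$ be the subgraph of $H$ induced on the rest. Then $\rho(G')\ge r/(33K)\ge2^{-30}\rho$ and $|G'|\le s$. Moreover, every vertex of $H$ has at least $r/7$ out-neighbours in $B=V(H)\setminus V(G')$.

Let $C\subseteq G'$ satisfy (a) or (b), so that $|C|\le s/k^{5A}$. Let $h$ be minimal with $50^h\ge60k^A$. Every set $Y$ with $|Y|\le s/K$ has at least $9003|Y|$ neighbours in $B$, as otherwise $Y$ and these neighbours would span a small subgraph of density above $r/K$. By Theorem~\ref{thm-fp}, we can attach disjoint complete $3000$-ary trees of height $h$ to the vertices of $C$, with all new vertices in $B$. Each tree has at most $k^{3A}$ vertices. Apply Claim~\ref{cl-indeg} again, to $B$, with $r_1=r/7$ and with $Y$ the vertex set of these trees.

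Let every non-leaf keep $60$ random children, and let $U$ be the resulting forest rooted at $V(C)$. A non-root lies in $U$ with probability at most $1/50$, and a leaf does so with probability $50^{-h}$. Consider the following bad events:
\begin{itemize}\itemsep=0pt
\item more than half of some $N^*(z)$ lies in $U$;
\item some vertex lies in $N^*(z)$ for more than $2r\cdot50^{-h}$ tips $z$ of $U$.
\end{itemize}
Different trees are independent. So each event has probability at most $\exp(-r/k^{O(1)})$, and it depends on at most $r^2k^{O(1)}$ others. By the local lemma, we can avoid them all.

Now every vertex has at least $r'=r/30$ out-neighbours outside $U$. By Hall's theorem, each tip has at least $50^h/60\ge k^A$ private neighbours outside $U$. So $U$ is a $(30,k^A)$-anchor with $|U|\le k^{3A}|C|$, and Lemma~\ref{lem-wrap} applies. Since $\log|G|\ge\sqrt k$, we may take $A_0=7A$.
\end{proof}

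\subsection{Reduction to the tips}\label{sec-tips}

We now begin the proof of Lemma~\ref{lem-wrap}. Put $\eps'=\eps/(10m)$. We choose subgraphs $H_1\subseteq\dots\subseteq H_{m+1}$ from the top down. Let $H_{m+1}$ be an $\eps'$-expander in $G$. Given $H_{i+1}$, with out-degree $r_{i+1}$ in its orientation, take a smallest subgraph of density at least $(1-\eps')r_{i+1}$, and let $H_i$ be an $\eps'$-expander in it. By Lemma~\ref{lem-res}(i),
\begin{equation}\label{eq-chain}
V(H_{i+1})\text{ is an $(\eps',|H_i|/3,t)$-reservoir for all $t\le r_{i+1}$.}
\end{equation}
Put $H=H_1$ and $r=r_1\ge(1-\eps)\rho$. Let $C$, $U$, $r'$ and $s$ be as in the statement. Then $|H|>s$, and by Lemma~\ref{lem-res}(i) again,
\begin{equation}\label{eq-first}
B=V(H)\setminus V(U)\text{ is a $(\delta,s/2,t)$-reservoir for all $t\le r'$.}
\end{equation}

Define cycles $C=C^0,C^1,\dots,C^m$ on vertices of $U$, in which some edges are \emph{virtual} edges between tips. To obtain $C^{i+1}$, keep the virtual edges of $C^i$ and replace each other edge $xy$ as follows. Descend in $U$ from $x$ to a tip through unused vertices, do the same from $y$, and join the two tips by a virtual edge. If $x$ is itself a tip, its descent is trivial. Each vertex uses at most two children per round, so this is possible.

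The virtual edges form a multigraph $J$ of maximum degree at most two. Suppose that we can wrap $J$ a total of $m$ times with new vertices outside $U$. In $C^l$, replace each virtual edge created in round $i$ by the path obtained from it after $l-i+1$ wraps. The resulting cycles wrap $C$ as required. So it remains to wrap $J$, replacing each of its edges by a path of length at most $(\log|G|)^{A-1}$.

\subsection{Graphs of moderate order}

Suppose that (a) holds. Take all edges of $H$ as arcs in both directions, and put $N=|H|$, $t=2^{k/10}$, $\alpha=k^{-9}$ and $p=k^{15m}$. By~\eqref{eq-first} for small sets and Lemma~\ref{lem-exp}(ii) for large ones, $B$ is an $(\alpha,N/2,t)$-reservoir.

Split the stars so that each edge of $J$ has its own $k^A/2$ star vertices at either end. For $e\in J$, let $\mathcal H_e$ consist of all sets of at most $p$ vertices of $B$ with which $e$ can be wrapped $m$ times. We check the condition of Theorem~\ref{thm-hax}.

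Let $I\subseteq E(J)$ be non-empty, and let $W\subseteq B$ with $|W|\le2p|I|$. Let $Z$ be a closure of $W$, so that $|Z|\le6p|I|/\alpha\le\alpha N/8$. Put $B'=B\setminus Z$. Then $\partial^t_{B'}(Y)\ge\alpha|Y|/2$ whenever $|Y|\le N/2$. In particular, each vertex of $B'$ has at least $\alpha t/2$ neighbours in $B'$. Also, some $e\in I$ has at most $6p/\alpha$ of its star vertices in $Z$, so both of its ends have at least $k^A/4$ neighbours in $B'$.

Delete any $p$ vertices from $B'$. A set of between $k^A/5$ and $N/2$ remaining vertices still grows by a factor $1+\alpha/4$ when we add its neighbours. So the neighbourhoods of any two vertices of $B'\cup e$ are joined by a path on at most $k^{14}$ remaining vertices. Hence we can greedily wrap $e$ a total of $m$ times within $B'$, using at most $p$ vertices.

Theorem~\ref{thm-hax} now wraps $J$. As $p\le(\log|G|)^{30m}$, this proves Lemma~\ref{lem-wrap} in case (a).

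\subsection{Large graphs}

Suppose that (b) holds. Detours may now be much longer than the degrees, so we wrap $J$ once at a time and provide the new vertices with stars. The arcs are those of the orientations of $H_1,\dots,H_{m+1}$, so all out-degrees are at most $5^k$.

\begin{lemma}\label{lem-once}
For every $0<\delta\le\eps'$ there is $0<\delta'\le\delta$ such that the following holds for every constant $t'$ and every sufficiently large constant $t$. Let $i\le m$ and $\exp(k^3/2)\le s\le|H_i|$. Let $B\subseteq V(H_i)$ be a $(\delta,s,t)$-reservoir with $|V(H_i)\setminus B|\le(\log s)^{O(k)}$. Let $J$ be a multigraph of maximum degree at most two on vertices of $V(H_i)\setminus B$, each of which has a star of $t$ private neighbours in $B$.

Then $J$ can be wrapped in $H_{i+1}$, by detours of length at most $\log^5|H_i|$ whose interiors avoid $V(H_i)\setminus B$, so that the following holds. There is a $(\delta',|H_i|/12,t')$-reservoir $B'\subseteq V(H_{i+1})$ that avoids $V(H_i)\setminus B$ and the detours, with $|V(H_{i+1})\setminus B'|\le(\log|H_i|)^{O(k)}$. Moreover, every vertex of $J$ and of the detours has $t'$ private neighbours in $B'$.
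\end{lemma}

We apply this lemma $m$ times, starting from~\eqref{eq-first}. The constants $\delta$ are chosen forwards and the constants $t$ backwards. This completes the proof of Lemma~\ref{lem-wrap}, so only Lemma~\ref{lem-once} remains.

\begin{proof}[Proof of Lemma~\ref{lem-once}]
Put $q=|J|$, $b=(q+k)^{10}$ and $L=\log^4|H_i|$. Note that $b\le(\log s)^{O(k)}$.

\medskip\noindent\textsf{Step 1: Growing trees.}
Put $p_1=\delta^2/(100t')$ and $p_{l+1}=p_l/(1+\delta/2)$. Let $M\le4/\delta$ be minimal with $p_M\le p_1/3$. Put $p_0=p_1/3$, $p_*=1/2$ and $R=M\lceil\log_2b\rceil+2$.

At most $\exp(O(k^2\log\log s))=s^{o(1)}$ vertices can be reached from the stars by at most $R$ arcs within $B$. Let $Z$ be a closure of this set in $B$, and let $\cF$ be a flow on $Z$. Put $\mu(v)=(d^-_\cF(v)+\delta t)/(2t)\in[\delta/2,1]$. Independently place each $v\in B$ in at most one of the classes $S_0,\dots,S_M,S_*$, choosing $S_l$ with probability $p_l\mu(v)$.

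Give each arc $xy\in\cF$ with $y\in S_l$ the weight $1/(d^+_\cF(x)p_l\mu(y))$. The expected weight sent by $x\in Z$ to $S_l$ is $1$. Since $\mu(x)=d^+_\cF(x)/(2t)$ on $Z$, the expected weight that $y\in S_l$ receives from $S_u$ is
\[\frac{p_u\,d^-_\cF(y)}{2t\,p_l\,\mu(y)}\le\frac{p_u}{(1+\delta)p_l}.\]
By the local lemma, we can fix the classes so that the following hold.
\begin{itemize}\itemsep=0pt
\item All these sums are within $t^{-1/3}$ of their expectations.
\item Each $x\in Z$ has at most $\delta t/2$ out-neighbours in $S_0\cup\dots\cup S_M$ along $\cF$.
\item Each star has at least two vertices in $S_0$, and at least $2t'$ vertices in no class.
\end{itemize}
Indeed, each bad event has probability $\exp(-\Omega(t^{1/3}))$ and depends on $O(t^2)$ others. From now on, the star of a vertex of $J$ consists of $2t'$ of its vertices that lie in no class.

By Hall's theorem, if $\sum_ua_up_u\le(1+\delta/2)p_l$, then we can simultaneously give every vertex of every $S_u\cap Z$ a set of $a_u$ private out-neighbours in $S_l$. We use this to give each vertex of $S_u\cap Z$ one child in $S_{u+1}$ for $0\le u<M$, and each vertex of $S_M\cap Z$ two children in $S_1$. We also give all these vertices stars of size $2t'+1$ in $S_*$.

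For each end $x$ of each edge $e$ of $J$, choose a different vertex of $S_0$ from the original star of $x$, and take the tree of its descendants to depth $R-1$. These trees are disjoint and lie in $Z$, and each has between $b$ and $O(b)$ vertices. Let $T_e$ and $T_e'$ be the unions of the stars in the two trees of $e$.

Let $B_1$ be obtained from $B$ by removing the trees. By Lemma~\ref{lem-res}(iv), it is a $(\delta_1,s/2,t)$-reservoir, where $\delta_1=\delta^2/12$. It contains all the current stars.

\medskip\noindent\textsf{Step 2: Enlarging the reservoir.}
The set $W=V(H_i)\setminus B_1$ has size $(\log s)^{O(k)}$. By~\eqref{eq-chain}, it has a closure $W^*$ in $V(H_{i+1})$, with $|W^*|=O(|W|)\le s/2$. Put $B_2=B_1\cup(V(H_{i+1})\setminus W^*)$. Every subset of $B_1\cap W^*$ expands within $B_1$. So, by Lemma~\ref{lem-res}(iii), $B_2$ is a $(\delta_2,|H_i|/6,t)$-reservoir, where $\delta_2=\delta_1^2/3$. It avoids $W$.

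\medskip\noindent\textsf{Step 3: Paths of small energy.}
The \emph{profile} of a random vertex set $Q$ is the vector with entries $\bP(v\in Q)$. All norms below are $\ell^2$-norms.

\begin{claim}\label{cl-energy}
For each $e\in J$, there is a random $T_e$--$T_e'$ path $Q_e$ in $B_1$ with at most $L$ vertices, which takes at most $\lceil Lb\rceil$ values and whose profile has norm at most $2b^{-1/4}$.
\end{claim}

\begin{poc}
Every $Y\subseteq B_1$ with $|Y|=y\le|B_1|/2$ has $\Omega(y/\log^2(3y))$ neighbours in $B_1\setminus Y$. For $y\le s/2$ this holds because $B_1$ is a reservoir, and for larger $y$ it follows from Lemma~\ref{lem-exp}(ii).

We first show that, for any $w\ge0$ with $\|w\|\le1$, some $T_e$--$T_e'$ path in $B_1$ with at most $L$ vertices has $w$-weight at most $b^{-1/4}$. At most $y^{2/3}$ vertices have weight above $y^{-1/3}$. Start with the vertices of $T_e$ of weight at most $b^{-1/3}$, of which there are at least $b/2$. When the current set has size $y$, add all its neighbours in $B_1$ of weight at most $y^{-1/3}$. The size doubles within $O(\log^2y)$ steps.

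So more than half of $B_1$ is reached by paths of length $O(\log^3|H_i|)$ and weight at most
\[\sum_{y=2^ub/2,\ u\ge0}O(y^{-1/3}\log^2y)\le\tfrac12b^{-1/4}.\]
The same holds from $T_e'$, so two of these paths meet.

Now choose paths one after another, each time taking $w$ to be proportional to the sum of the indicator vectors of the earlier paths. If the sum of the first $n$ of them has norm $x_n$, then $x_n^2\le x_{n-1}^2+2b^{-1/4}x_{n-1}+L$. By induction, $x_n\le nb^{-1/4}+\sqrt{nL}$. Let $Q_e$ be a uniformly random one of the first $\lceil Lb\rceil$ paths.
\end{poc}

\noindent\textsf{Step 4: Shortcuts.}
Take all vertices of all possible paths $Q_e$, together with their out-neighbours in $B_2$. This set has size $(\log|H_i|)^{O(k)}$. Let $Z_2$ be a closure of it in $B_2$, and let $\cF_2$ be a flow on $Z_2$. In the rest of the proof, neighbours and distances refer to the undirected graph underlying $\cF_2$, which has maximum degree at most $3t$.

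We modify each possible path $Q_e$, always passing to a path with the same ends that is induced in $G$. Call a vertex \emph{visited} if it has been on the path at some time. Suppose that a vertex $y\in Z_2$ off the path has at least $t^{3/4}$ neighbours on it, or is visited and has at least $4\sqrt t$ neighbours on it. Then replace the segment between the first and last of these neighbours by $y$. Each step shortens the path, so the process ends.

Finally, pass to a subpath $Q_e'$ from $T_e$ to $T_e'$ that meets $T_e\cup T_e'$ only in its ends. Note that $Q_e'\subseteq Z_2$.

\begin{claim}\label{cl-shortcut}
The profile of $Q_e'$ has norm at most $4b^{-1/4}$. Moreover, each vertex of $Q'_e$ has $2t'$ private neighbours outside $Q_e'$.
\end{claim}

\begin{poc}
Let $f$ and $f'$ be the profiles of $Q_e$ and $Q_e'$. Put $\Lambda=3.5\sqrt t$ and $w(v)=\max_uf'(u)\Lambda^{-\operatorname{dist}(u,v)}$. Then $w\ge f'$, and
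\[\|w\|^2\le\|f'\|^2\sum_{l\ge0}(3t/\Lambda^2)^l\le4\|f'\|^2.\]
A shortcut through $y$ removes at least $\Lambda$ neighbours of $y$, each of weight at least $w(y)/\Lambda$. So it does not increase the $w$-weight of the path. Hence $\|f'\|^2\le\langle w,f'\rangle\le\langle w,f\rangle\le2\|f'\|\|f\|$.

For the second part, let $v\in Q_e'$. If $v\in Q_e$, then $v$ has at least $\delta_2t-2$ out-neighbours in $Z_2\setminus Q_e'$, and each of them has fewer than $t^{3/4}$ neighbours on $Q_e'$. Otherwise, by considering the first time that $v$ was inserted, we see that it has at least $t^{3/4}-2$ visited neighbours off $Q_e'$. Each of these has fewer than $4\sqrt t$ neighbours on $Q_e'$.

If every $v$ spreads a unit weight evenly over the neighbours just described, then no vertex receives more than $O(t^{-1/4})$, where the implied constant depends only on $\delta$. Hall's theorem finishes the proof.
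\end{poc}

\noindent\textsf{Step 5: Choosing the detours.}
Each end of $Q_e'$ lies in the star of a vertex in one of the trees of $e$. Extend $Q_e'$ through these two vertices, and up the trees, to the ends of $e$. This gives a random detour of length at most $L+2R+4\le\log^5|H_i|$. Let $D_e$ be the union of the stars of its tree vertices, so that $|D_e|=O(R)$.

Choose the detours independently. By Claim~\ref{cl-shortcut} and Cauchy--Schwarz, for $e\ne e'$:
\begin{itemize}\itemsep=0pt
\item $Q_e'$ and $Q_{e'}'$ are at distance at most two with probability $O(b^{-1/2})$;
\item $Q_e'$ meets $D_{e'}$ with probability $O(\sqrt R\,b^{-1/4})$;
\item $Q_e'$ meets a star of a vertex of $J$ with probability $O(\sqrt q\,b^{-1/4})$.
\end{itemize}
Here $J$ has at most $q$ edges, $b=(q+k)^{10}$ and $R=O(\log b)$. So with positive probability none of these events occurs, and then the detours wrap $J$.

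Put $S=\bigcup_eV(Q_e')$ and $B'=B_2\setminus S$. Every vertex of $Z_2$ has fewer than $t^{3/4}\le\delta_2t/2$ neighbours in $S$. By Lemma~\ref{lem-res}(iv), $B'$ is a $(\delta',|H_i|/12,t')$-reservoir with $\delta'=\delta_2^2/12$. Its complement in $V(H_{i+1})$ lies in $W^*\cup S$, and so has the required size.

It remains to find the private neighbours. The vertices of $J$ and the tree vertices on the detours have pairwise disjoint stars, and each of these stars keeps at least $2t'$ vertices in $B'$. The sets given by Claim~\ref{cl-shortcut} also lie in $B'$ and are pairwise disjoint, because different paths $Q_e'$ are at distance at least three. So every vertex lies in at most two of all these sets. One last application of Hall's theorem gives each vertex of $J$ and of the detours $t'$ private neighbours in $B'$.
\end{proof}

\end{document}
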